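\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathrm{d}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Limit theorems for a stable sausage: a short proof]{A short proof of the limit theorems\\ for a stable sausage}
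\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the functional central limit theorem, and of Khintchine's and Chung's laws of the iterated logarithm, for the volume of the sausage of a rotationally invariant $\alpha$-stable process in $\bbR^d$. These results are due to Cygan, Sandri\'c and \v{S}ebek. We derive all of them from one almost sure invariance principle, valid for $d/\alpha>3/2$, and so remove the condition $d/\alpha>9/5$ from the laws of the iterated logarithm. Positivity of the limiting variance is obtained by resampling one piece of the path with its endpoints fixed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X=\{X_t\}_{t\ge0}$ be a rotationally invariant stable process in $\bbR^d$ of index $\alpha\in(0,2]$, with c\`adl\`ag paths, $X_0=0$ and $\bbE[\mathrm{e}^{i(\xi,X_t)}]=\mathrm{e}^{-t|\xi|^\alpha}$. Write $\sB(x,r)$ for the closed ball with center $x$ and radius $r$, $\sB$ for $\sB(0,1)$, and $\lambda$ for the Lebesgue measure. The stable sausage over the time interval $[s,t]$ and its volume are
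\[
\calS[s,t]\,=\,\bigcup_{s\le u\le t}(X_u+\sB)\qquad\text{and}\qquad \calV[s,t]\,=\,\lambda(\calS[s,t]).
\]
The set $\calS[s,\infty)$ is defined in the same way. We abbreviate $\calS_t=\calS[0,t]$, $\calS_\infty=\calS[0,\infty)$ and $\calV_t=\calV[0,t]$.

For a transient process the expected volume grows linearly, at a rate equal to the capacity of $\sB$. This goes back to Spitzer \cite{Spitzer}, Getoor \cite{Getoor}, and Port and Stone \cite{PS}. Fluctuations were first understood for the Wiener sausage ($\alpha=2$). Le Gall \cite{LG88} found their limit laws, Cs\'aki and Hu \cite{CH} gave a strong approximation for $d=3$, and Wang and Gao \cite{WG} proved laws of the iterated logarithm for $d\ge4$. Le Gall and Rosen \cite{LGR} treated the discrete counterpart of our problem, the range of a stable random walk. The theorems on the stable sausage that we reprove here were established by Cygan, Sandri\'c and \v{S}ebek \cite{CSS}.

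We need only three classical facts about $\X$, see \cite{PS,Sato}. Its transition density $p(t,x)$ is a mixture of Gaussian densities, and so it is strictly positive. For $d>\alpha$, the Green function $G(x)=\int_0^\infty p(t,x)\,\D t$ is a constant multiple of $|x|^{\alpha-d}$. Finally, for $d>\alpha$ the probability of hitting a ball is the potential of the equilibrium measure $\mu$ of $\sB$, whose total mass is by definition the capacity:
\begin{equation}\label{eq:equil}
\phi(x)\,:=\,\bbP(x\in\calS_\infty)\,=\,\int_{\sB}G(x-y)\,\mu(\D y),\qquad \Capa(\sB)\,=\,\mu(\sB).
\end{equation}

Set
\[
F_t\,=\,\calV_t-t\Capa(\sB),\qquad t\ge0.
\]
We show (see Theorem \ref{tm:ASIP}) that if $d/\alpha>3/2$, then there are constants $\sigma,\varepsilon>0$ and a standard one-dimensional Brownian motion $\{W_t\}_{t\ge0}$ such that
\begin{equation}\label{eq:ASIP}
\sup_{0\le s\le t}|F_s-\sigma W_s|\,=\,\calO(t^{1/2-\varepsilon})\quad\text{as }t\nearrow\infty,\qquad\bbP\text{-a.s.}
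\end{equation}
This immediately gives the central limit theorem and its functional version,
\begin{equation}\label{eq:CLT}
\frac{F_t}{\sigma\sqrt t}\,\xrightarrow[t\nearrow\infty]{(\mathrm d)}\,\mathcal N(0,1)
\qquad\text{and}\qquad
\Big\{\frac{F_{nt}}{\sigma\sqrt n}\Big\}_{t\ge0}\,\xrightarrow[n\nearrow\infty]{(\mathrm J_1)}\,\{W_t\}_{t\ge0}.
\end{equation}
It also gives Khintchine's law
\begin{equation}\label{eq:Khi}
\limsup_{t\nearrow\infty}\frac{F_t}{\sqrt{2\sigma^2t\log\log t}}\,=\,1,\qquad
\liminf_{t\nearrow\infty}\frac{F_t}{\sqrt{2\sigma^2t\log\log t}}\,=\,-1\qquad\bbP\text{-a.s.},
\end{equation}
and Chung's law
\begin{equation}\label{eq:Chung}
\liminf_{t\nearrow\infty}\frac{\sup_{0\le s\le t}|F_s|}{\sqrt{\sigma^2t/\log\log t}}\,=\,\frac{\pi}{\sqrt8}\qquad\bbP\text{-a.s.}
\end{equation}
In \cite{CSS}, \eqref{eq:CLT} is proved for $d/\alpha>3/2$, while \eqref{eq:Khi} and \eqref{eq:Chung} are proved for $d/\alpha>9/5$.

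The main simplification concerns the inequality $\sigma>0$, which is the hardest part of \cite{CSS}. There, following \cite{LG88}, the volume is approximated by a martingale with stationary increments. This requires regularity estimates for $\phi$ and bounds on several singular integrals \cite[Lemmas 2.5 and 5.1--5.5]{CSS}.\footnote{Numbering refers to the arXiv version of \cite{CSS}.} We instead replace one unit piece of the path by another piece with the same endpoints. The past and the future do not move, so their intersection cancels and never has to be estimated. Beyond square integrability, the argument uses only that $p(t,x)>0$ and that $\phi$ vanishes at infinity.

There are two further simplifications. First, we bound intersections of sausages by H\"older's inequality, in place of the second order expansion of $\bbE[\calV_t]$ from \cite{Getoor}. Second, we cut time at the points $k^q$ with $q$ large. There are then so few blocks that their overlaps can be added up in $\mathrm L^1$. No covariance estimate is needed, and the restriction $d/\alpha>9/5$ does not arise. One application of the Skorohod embedding then replaces the four separate arguments of \cite{CSS}, which rest on theorems of Lindeberg--Feller, Aldous, Petrov and Shao.

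Several ingredients come from earlier work. Almost sure results for the range of a random walk by means of independent blocks go back to Jain and Pruitt \cite{JP}. Invariance principles for the range or its capacity were obtained by Hamana \cite{Hamana}, Bass and Kumagai \cite{BK}, and Dembo and Okada \cite{DO}. Closest to \eqref{eq:ASIP} is the work of Cygan, Sandri\'c and \v{S}ebek \cite{CSS-IP}, who apply the Skorohod embedding to the range of stable random walks with $d/\alpha>3/2$. They use blocks of length about $n/\log n$ and a chaining argument, and they take positivity of the variance from \cite{LGR}. Blocks of polynomial length are a standard device, see Philipp and Stout \cite{PhS}. We bound moments by ordering hitting times, as in \cite{LGR} and \cite[Lemma 2.3]{CSS}, and we use Le Gall's dyadic decomposition \cite{LG86}. The identity \eqref{eq:mean} and the doubling argument in Lemma \ref{lm:var} appear in \cite[Lemmas 2.2 and 5.7]{CSS}, and we include their proofs. The projection inequality \eqref{eq:Bessel} is familiar from H\'ajek's work \cite{Hajek}. Lower bounds on a variance through local changes of the path have been used for the capacity of the range \cite{ASS,CSS-Cap}, where the changes are short loops, and for the holes of a planar Wiener sausage with drift \cite{Guillaume}.

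Section \ref{Sec:ASIP} contains the proof of \eqref{eq:ASIP}. We deduce \eqref{eq:CLT} in Section \ref{Sec:FCLT}, and \eqref{eq:Khi} and \eqref{eq:Chung} in Section \ref{Sec:LIL}.

\section{Almost sure invariance principle}\label{Sec:ASIP}

From now on we assume that $d/\alpha>3/2$.

\begin{theorem}\label{tm:ASIP}
The limit $\sigma^2=\lim_{n\nearrow\infty}\Var(\calV_n)/n$ exists and lies in $(0,\infty)$. Moreover, there are $\varepsilon=\varepsilon(d,\alpha)>0$ and a standard Brownian motion $\{W_t\}_{t\ge0}$, defined on an extension of the probability space, for which \eqref{eq:ASIP} holds.
\end{theorem}

Our assumption allows us to fix a number $\gamma$ with
\[
\max\{0,\,2-d/\alpha\}\,<\,\gamma\,<\,1/2.
\]
We write $\cen{Y}=Y-\bbE[Y]$, and $\norm{\cdot}_m$ for the $\mathrm L^m$ norm of a random variable or of a function on a Euclidean space. The letter $C$ denotes finite constants which depend only on $d$, $\alpha$, $\gamma$ and the order $m$ of the moment under consideration.

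\subsection{Error term estimates}

Let
\[
\calI[s,t]\,=\,\lambda\bigl(\calS[s,t]\cap\calS[t,\infty)\bigr)\qquad\text{and}\qquad\calI_t\,=\,\calI[0,t].
\]
The variables $\calV[s,t]$ and $\calI[s,t]$ are distributed as $\calV_{t-s}$ and $\calI_{t-s}$, and volumes over time intervals with disjoint interiors are independent. If $0=t_0<\dots<t_k$, then applying inclusion-exclusion at $t_1,\dots,t_{k-1}$ in turn gives
\begin{equation}\label{eq:dec}
0\,\le\,\sum_{j=1}^k\calV[t_{j-1},t_j]-\calV_{t_k}\,\le\,\sum_{j=1}^{k-1}\calI[t_{j-1},t_j].
\end{equation}
By time reversal and symmetry, $\calS_t-X_t$ agrees with a copy of $\calS_t$ up to a Lebesgue null set. (Reversal replaces the values of the path by its left limits, which affects the sausage only within countably many spheres.)

\begin{lemma}\label{lm:error}
For all $m\in\bbN$ and $t\ge1$,
\begin{equation}\label{eq:mom}
\norm{\calV_t}_m\,\le\,Ct,\qquad \norm{\calI_t}_m\,\le\,Ct^\gamma,
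\end{equation}
and
\begin{equation}\label{eq:mean}
\bbE[\calV_t]\,=\,t\Capa(\sB)+\bbE[\calI_t].
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[1,\infty]$, let $\psi_t(x)$ be the probability that the first entrance time of $\X$ into $\sB(x,2)$ is finite and at most $t$. By the strong Markov property at that time,
\[
\psi_t(x)\int_0^1\bbP(|X_s|\le1)\,\D s\,\le\,\int_0^{t+1}\bbP(|X_s-x|\le3)\,\D s.
\]
For finite $t$, integration in $x$ gives $\norm{\psi_t}_1\le Ct$. For $t=\infty$ the right-hand side is the integral of $G$ over $\sB(x,3)$, so $\psi_\infty(x)\le C(1+|x|)^{\alpha-d}$. Put $r=(2-\gamma)/(1-\gamma)$. The condition $\gamma>2-d/\alpha$ is equivalent to $r(d-\alpha)>d$, and hence $\norm{\psi_\infty}_r<\infty$.

Let $f_t(x_1,\dots,x_m)=\bbP(x_1,\dots,x_m\in\calS_t)$. On this event the process enters the balls $\sB(x_i,1)$ in some order, with ties allowed. To pass from $\sB(x_i,1)$ to $\sB(x_j,1)$, it must make an increment that lies in $\sB(x_j-x_i,2)$. The strong Markov property therefore yields
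\[
f_t(x_1,\dots,x_m)\,\le\,\sum_{\pi}\prod_{i=1}^m\psi_t(x_{\pi(i)}-x_{\pi(i-1)}),\qquad t\in[1,\infty],
\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$ and $x_{\pi(0)}=0$. Taking the successive differences as new variables in each summand, we get
\[
\norm{f_t}_1\,\le\,m!\,\norm{\psi_t}_1^m\,\le\,Ct^m\qquad\text{and}\qquad\norm{f_\infty}_r\,\le\,m!\,\norm{\psi_\infty}_r^m\,\le\,C.
\]
Since $\bbE[\calV_t^m]=\norm{f_t}_1$, the first bound in \eqref{eq:mom} follows. The sets $\calS_t-X_t$ and $\calS[t,\infty)-X_t$ are, up to null sets, independent copies of $\calS_t$ and $\calS_\infty$. Thus, by $f_t\le f_\infty$ and H\"older's inequality,
\[
\bbE[\calI_t^m]\,=\,\int f_tf_\infty\,\le\,\int f_t^{\gamma}f_\infty^{2-\gamma}\,\le\,\norm{f_t}_1^\gamma\,\norm{f_\infty}_r^{2-\gamma}\,\le\,Ct^{\gamma m}.
\]

Finally, $\calV_t-\calI_t$ is the volume of $\calS_\infty\setminus\calS[t,\infty)$. By the Markov property and \eqref{eq:equil}, a point $x$ belongs to this set with probability
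\[
\phi(x)-\bbE[\phi(x-X_t)]\,=\,\int_\sB\int_0^tp(s,x-y)\,\D s\,\mu(\D y).
\]
Integrating in $x$ proves \eqref{eq:mean}.
\end{proof}

\subsection{Moments and variance of the volume}

We use the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} in the following form: if $m\ge2$ and $Y_1,\dots,Y_n\in\mathrm L^m$ are i.i.d., then
\begin{equation}\label{eq:MZ}
\norm{\cen{Y_1}+\dots+\cen{Y_n}}_m\,\le\,C\sqrt n\,\norm{Y_1}_m.
\end{equation}

\begin{lemma}\label{lm:moments}
For all integers $m\ge2$ and all $t\ge1$, we have $\norm{\cen{\calV_t}}_m\le C\sqrt t$.
\end{lemma}

\begin{proof}
Let $2^N\le t<2^{N+1}$. Halving the interval $[0,t]$ repeatedly, we obtain
\[
\calV_t\,=\,\sum_{i=1}^{2^N}\calV\bigl[(i-1)t2^{-N},\,it2^{-N}\bigr]-\sum_{j=0}^{N-1}\sum_{i=1}^{2^j}\calJ_{j,i},
\]
where $\calJ_{j,i}$ is the volume of the intersection of the sausages over the two halves of $[(i-1)t2^{-j},it2^{-j}]$. For fixed $j$ these variables are i.i.d., and $0\le\calJ_{j,1}\le\calI_{t2^{-j-1}}$. By \eqref{eq:MZ}, \eqref{eq:mom} and $\gamma<1/2$,
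\[
\norm{\cen{\calV_t}}_m\,\le\,C2^{N/2}+C\sum_{j=0}^{N-1}2^{j/2}(t2^{-j})^\gamma\,\le\,C\sqrt t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:var}
There is $\sigma\in[0,\infty)$ such that $|\Var(\calV_n)-\sigma^2n|\le Cn^{1/2+\gamma}$ for all $n\in\bbN$.
\end{lemma}

\begin{proof}
Let $u(t)=\norm{\cen{\calV_t}}_2/\sqrt t$, and apply \eqref{eq:dec} to $n$ intervals of length $t\ge1$. The sum of the $n$ volumes has standard deviation $\sqrt{nt}\,u(t)$, and by \eqref{eq:mom} it differs from $\calV_{nt}$ by at most $Cnt^\gamma$ in $\mathrm L^2$. Hence
\begin{equation}\label{eq:u}
|u(nt)-u(t)|\,\le\,C\sqrt n\,t^{\gamma-1/2},\qquad n\in\bbN,\ t\ge1.
\end{equation}
Taking $n=2$ and summing a geometric series, we see that $\sigma(t)=\lim_{k\nearrow\infty}u(2^kt)$ exists and that $|u(t)-\sigma(t)|\le Ct^{\gamma-1/2}$. Taking $t=2^k$ in \eqref{eq:u} and letting $k\nearrow\infty$, we see that $\sigma(n)=\sigma(1)=:\sigma$ for all $n\in\bbN$. Thus $|u(n)^2-\sigma^2|\le Cn^{\gamma-1/2}$.
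\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lm:pos}
There is $c>0$ such that $\Var(\calV_n)\ge cn$ for all $n\in\bbN$. In particular, $\sigma>0$.
\end{lemma}

\begin{proof}
\textit{Step 1}. The pieces $\omega_k=\{X_{k-1+s}-X_{k-1}\}_{0\le s\le1}$, $k\in\bbN$, are i.i.d. The spaces of centered square integrable functions of the individual pieces are therefore mutually orthogonal. Projecting $\cen{\calV_n}$ onto them, we obtain from Bessel's inequality that
\begin{equation}\label{eq:Bessel}
\Var(\calV_n)\,\ge\,\sum_{k=1}^n\Var\bigl(\bbE[\calV_n\mid\omega_k]\bigr).
\end{equation}
We shall bound each term from below, uniformly in $k$ and $n$.

\medskip\noindent
\textit{Step 2}. Fix $1\le k\le n$. For a c\`adl\`ag path $\omega$ on $[0,1]$, denote by $\calS(\omega)$ its sausage and by $\calV(\omega)<\infty$ the volume of this set. The past $A=\calS_{k-1}-X_{k-1}$, the piece $\omega_k$ and the future $A'=\calS[k,n]-X_k$ are independent, and
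\[
\calS_n-X_{k-1}\,=\,A\cup(\omega_k(1)+A')\cup\calS(\omega_k).
\]
Consequently, $\bbE[\calV_n\mid\omega_k]=H(\omega_k)$, where
\begin{equation}\label{eq:H}
H(\omega)\,=\,\bbE\bigl[\lambda\bigl(A\cup(\omega(1)+A')\bigr)\bigr]+\int_{\calS(\omega)}\bbP\bigl(x\notin A\cup(\omega(1)+A')\bigr)\,\D x
\end{equation}
for a fixed path $\omega$. The first term is finite and depends on $\omega$ only through $\omega(1)$.

By \eqref{eq:equil}, we can choose $\rho$ such that $\phi\le1/4$ outside $\sB(0,\rho)$. Set $b=\lambda(\sB(0,\rho))$. Up to null sets, $A$ and $A'$ are copies of $\calS_{k-1}$ and $\calS_{n-k}$. Hence, for almost every $x$, the integrand in \eqref{eq:H} is at least $1-\phi(x)-\phi(x-\omega(1))$, and this is at least $1/2$ outside two balls of radius $\rho$. The integral thus lies between $\calV(\omega)/2-b$ and $\calV(\omega)$. It follows that
\begin{equation}\label{eq:swap}
H(\omega)-H(\omega')\,\ge\,\tfrac12\calV(\omega)-\calV(\omega')-b\qquad\text{whenever}\quad\omega(1)=\omega'(1).
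\end{equation}

\medskip\noindent
\textit{Step 3}. Now let $\omega$ and $\omega'$ be two copies of $\omega_1$ which have the same endpoint and are conditionally independent given this endpoint. Since $H(\omega)-H(\omega')=\cen{H(\omega)}-\cen{H(\omega')}$, the triangle inequality and \eqref{eq:swap} give
\begin{equation}\label{eq:lower}
2\,\norm{\cen{H(\omega_k)}}_2\,\ge\,\norm{H(\omega)-H(\omega')}_2\,\ge\,\bigl\lVert\bigl(\tfrac12\calV(\omega)-\calV(\omega')-b\bigr)^+\bigr\rVert_2.
\end{equation}
The right-hand side depends neither on $k$ nor on $n$, so it remains to check that it is not zero. Let $N\ge2$. Given $\omega'$, the vector $(\omega(1/N),\dots,\omega((N-1)/N))$ has the strictly positive density
\[
\frac{1}{p(1,x_N)}\prod_{i=1}^{N}p(1/N,x_i-x_{i-1}),\qquad\text{where }x_0=0\text{ and }x_N=\omega'(1).
\]
With positive conditional probability these $N-1$ points are at mutual distances greater than $2$, and then $\calV(\omega)\ge(N-1)\lambda(\sB)$. Almost surely this holds for every $N$, so the conditional law of $\calV(\omega)$ given $\omega'$ has unbounded support. Therefore $\bbP(\calV(\omega)>2\calV(\omega')+2b)>0$, and the lemma follows from \eqref{eq:Bessel} and \eqref{eq:lower}.
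\end{proof}

\subsection{Proof of the invariance principle}

We recall the Skorohod embedding. The form below follows from \cite[Theorem 37.6]{Billingsley}, applied repeatedly with the strong Markov property. The transfer theorem \cite[Theorem 6.10]{Kallenberg} places the construction on an extension of the given space.

\begin{lemma}[Skorohod]\label{lm:Sko}
Let $\{Y_k\}_{k\ge1}$ be independent centered random variables in $\mathrm L^4$. On an extension of the probability space there are a standard Brownian motion $\{W_t\}_{t\ge0}$ and a sequence $\{\tau_k\}_{k\ge1}$ of independent non-negative random variables such that, for all $k\in\bbN$,
\[
Y_1+\dots+Y_k\,=\,W_{\tau_1+\dots+\tau_k}\quad\bbP\text{-a.s.},\qquad\bbE[\tau_k]\,=\,\bbE[Y_k^2],\qquad\bbE[\tau_k^2]\,\le\,4\,\bbE[Y_k^4].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tm:ASIP}]
The first assertion is contained in Lemmas \ref{lm:var} and \ref{lm:pos}. Let $q$ be the smallest positive integer with $q\gamma\le q/2-3$, and set
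\[
t_k\,=\,k^q,\qquad\Delta_k\,=\,t_k-t_{k-1}\,\le\,qk^{q-1},\qquad\xi_k\,=\,\cen{\calV[t_{k-1},t_k]}.
\]
The variables $\xi_k$ are independent.

\medskip\noindent
\textit{Step 1}. We first discard the overlaps between the blocks. Let $\calR_k=\sum_{j=1}^k\calI[t_{j-1},t_j]$. By \eqref{eq:dec} and Lemma \ref{lm:error},
\[
\Big|F_{t_k}-\sum_{j=1}^k\xi_j\Big|\,\le\,\calR_k+\bbE[\calR_k]\qquad\text{and}\qquad\bbE[\calR_k]\,\le\,Ck^{1+q\gamma}\,\le\,Ck^{q/2-2}.
\]
By Markov's inequality, $\calR_k$ exceeds $k^{q/2-1/4}$ with probability at most $Ck^{-7/4}$. The Borel--Cantelli lemma gives
\begin{equation}\label{eq:step1}
F_{t_k}\,=\,\sum_{j=1}^k\xi_j+\calO(k^{q/2-1/4})\qquad\bbP\text{-a.s.}
\end{equation}

\medskip\noindent
\textit{Step 2}. Next we control the process within a block. For an integer $n\in(t_k,t_{k+1}]$, \eqref{eq:dec} and \eqref{eq:mean} imply
\[
|F_n-F_{t_k}|\,\le\,|\cen{\calV[t_k,n]}|+\bbE[\calI_{n-t_k}]+\calI_{t_k}.
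\]
By Lemmas \ref{lm:error} and \ref{lm:moments}, $\norm{F_n-F_{t_k}}_m\le C\Delta_{k+1}^{1/2}+Ct_{k+1}^\gamma\le Ck^{q/2-1/2}$. We take $m=4q+4$, apply Markov's inequality and sum over $n$:
\[
\bbP\Big(\max_{t_k<n\le t_{k+1}}|F_n-F_{t_k}|>k^{q/2-1/4}\Big)\,\le\,Ck^{q-1}k^{-m/4}\,=\,Ck^{-2}.
\]
Since the volume is non-decreasing, $F_n-\Capa(\sB)\le F_t\le F_{n+1}+\Capa(\sB)$ for $t\in[n,n+1]$. Hence, by the Borel--Cantelli lemma,
\begin{equation}\label{eq:step2}
\sup_{t_k\le t\le t_{k+1}}|F_t-F_{t_k}|\,=\,\calO(k^{q/2-1/4})\qquad\bbP\text{-a.s.}
\end{equation}

\medskip\noindent
\textit{Step 3}. We apply Lemma \ref{lm:Sko} to $Y_k=\xi_k/\sigma$, so that $\xi_1+\dots+\xi_k=\sigma W_{T_k}$ with $T_k=\tau_1+\dots+\tau_k$. By Lemmas \ref{lm:var} and \ref{lm:moments},
\[
|\bbE[T_k]-t_k|\,\le\,C\sum_{j=1}^k\Delta_j^{1/2+\gamma}\,\le\,Ck^{q-2}\qquad\text{and}\qquad\Var(\tau_k)\,\le\,C\Delta_k^2\,\le\,Ck^{2q-2}.
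\]
In particular, $\sum_k\Var(\tau_k)/(k^{q-1/4})^2<\infty$, and Kolmogorov's strong law of large numbers yields $T_k-t_k=o(k^{q-1/4})$ almost surely. Thus, almost surely, for all large $k$ the interval
\[
U_k\,=\,[t_k-k^{q-1/4},\,t_k+k^{q-1/4}]
\]
contains both $T_k$ and $[t_k,t_{k+1}]$. By the reflection principle,
\[
\bbP\Big(\sup_{s,t\in U_k}|W_t-W_s|>k^{q/2-1/10}\Big)\,\le\,4\exp\bigl(-k^{1/20}/16\bigr),
\]
which is summable. Consequently,
\begin{equation}\label{eq:step3}
\sup_{t_k\le t\le t_{k+1}}\Big|\sum_{j=1}^k\xi_j-\sigma W_t\Big|\,=\,\calO(k^{q/2-1/10})\qquad\bbP\text{-a.s.}
\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we find that $F_t-\sigma W_t=\calO(t^{1/2-\varepsilon})$ almost surely, with $\varepsilon=1/(10q)$. Both processes are bounded on compact intervals, so \eqref{eq:ASIP} follows.
\end{proof}

\section{Functional central limit theorem}\label{Sec:FCLT}

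The paths of $\{\calV_t\}_{t\ge0}$ are non-decreasing. They are also right-continuous, because for every $\delta>0$ and all $u>t$ close enough to $t$ the set $\calS_u\setminus\calS_t$ lies in $\sB(X_t,1+\delta)\setminus\sB(X_t,1)$. Hence the processes in \eqref{eq:CLT} are random elements of the Skorohod space $\mathcal D([0,\infty),\bbR)$, which we equip with the $\mathrm J_1$ topology.

\begin{theorem}
If $d/\alpha>3/2$, then both limits in \eqref{eq:CLT} hold, with $\sigma>0$ as in Theorem \ref{tm:ASIP}.
\end{theorem}

\begin{proof}
By \eqref{eq:ASIP}, almost surely for every $T>0$,
\[
\lim_{a\nearrow\infty}\,\sup_{0\le t\le T}\Big|\frac{F_{at}}{\sigma\sqrt a}-\frac{W_{at}}{\sqrt a}\Big|\,=\,0.
\]
For each real $a>0$, the process $\{W_{at}/\sqrt a\}_{t\ge0}$ is a standard Brownian motion. Taking $t=1$ gives the first limit. The display also shows that the Skorohod distance between the two rescaled processes tends to zero, which gives the second.
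\end{proof}

\section{Laws of the iterated logarithm}\label{Sec:LIL}

\begin{theorem}
If $d/\alpha>3/2$, then \eqref{eq:Khi} and \eqref{eq:Chung} hold, with $\sigma>0$ as in Theorem \ref{tm:ASIP}.
\end{theorem}

\begin{proof}
With $\sigma W$ in place of $F$, these are the classical laws of Khintchine and Chung for Brownian motion, see \cite[Chapter 11]{SP}. By \eqref{eq:ASIP}, passing from $\sigma W$ to $F$ changes each numerator by $\calO(t^{1/2-\varepsilon})=o(\sqrt{t/\log\log t})$ almost surely. This affects none of the three limits.
\end{proof}

\end{document}
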